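\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Spect}{Spect}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spectral Submanifolds as Stable Manifolds:\\
A Short Proof of Existence, Uniqueness and Persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Haller and Ponsioen on the
existence, uniqueness and persistence of spectral submanifolds (SSMs). After subtracting
a Taylor polynomial, we magnify the master and the enslaved coordinates at two different
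exponential rates. This turns the stable equilibrium into a saddle, and the SSM into its
stable manifold. One contraction among bounded continuous curves then settles the $C^r$,
$C^\infty$ and analytic cases together, including parameter dependence. The same argument
covers quasiperiodic forcing. Where the printed statements need correction, we give
counterexamples and prove the corrected versions.
\end{abstract}

\section{Introduction}

Reducing a damped nonlinear system to a few of its modes requires an invariant manifold
that continues the corresponding modal subspace, as proposed by Shaw and Pierre
\cite{SP}. There are typically infinitely many such manifolds. Haller and Ponsioen
\cite{HP} single out the smoothest one and call it a \emph{spectral submanifold} (SSM).
Their main result \cite[Theorem 3]{HP} gives its existence, uniqueness and persistence
under finitely many nonresonance conditions. A companion result \cite[Theorem 4]{HP}
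treats quasiperiodic forcing.

These results are deduced in \cite{HP} from theorems on mappings by Cabr\'e, Fontich and
de la Llave \cite{CFL1,CFL2} and by Haro and de la Llave \cite{HL}, which rest on the
parametrization method. Earlier constructions are due to de la Llave \cite{L} and ElBialy
\cite{E}, and Cabr\'e et al.\ \cite{CFL3} give a streamlined exposition. Recently, Buza
\cite{B} has extended the parametrization method to non-autonomous evolution flows, and
Kogelbauer and de la Llave \cite{KL} to resonant analytic maps. The method corrects an
approximate manifold by solving a functional equation in a space of differentiable or
analytic maps. Most of the work goes into controlling compositions in such spaces.

A planar example from \cite{HP} suggests a way around this work. Consider
\begin{equation}\label{eq:planar}
\dot y=-y,\qquad \dot z=-\sqrt{24}\,z+y^2+y^3+y^4+y^5 .
\end{equation}
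The variable $w=z-\sum_{j=2}^4y^j/(\sqrt{24}-j)$ satisfies $\dot w=-\sqrt{24}\,w+y^5$.
Setting $y=\rho u$ and $w=\rho^5v$ with $\rho=e^{-0.99t}$, we obtain
\[
\dot u=-0.01\,u,\qquad \dot v=(4.95-\sqrt{24})\,v+u^5 .
\]
The node has become a saddle. Its stable manifold, $v=u^5/(\sqrt{24}-5)$, is exactly the
SSM of \eqref{eq:planar}.

Here we show that this mechanism is general. The key observation is that the weighted
blow-up costs no derivatives in $(u,v)$, even in the limit $\rho\to0$. The SSM can
therefore be found one trajectory at a time, in the supremum norm. Beyond calculus and
linear algebra, we quote only the contraction principle with parameters.

The ingredients have a long history. The Taylor polynomial is computed as in
\cite{L,CFL1}. The integral equation for bounded solutions is due to Perron \cite{P}, and
its use for smoothness to Irwin \cite{I1}, who also constructs pseudostable manifolds with
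a single exponential weight \cite{I2}. For scalar singular equations, subtracting a
polynomial and dividing by a power goes back to Briot and Bouquet \cite{BB}. Chaperon and
Coudray \cite{CC} combine blow-ups with invariant manifold theorems in conjugacy problems
(see also \cite{C}). Our contribution is the two-weight argument of Lemma
\ref{lem:blowup} and the proof of the SSM theorems that it yields.

\section{Set up}

We consider the system
\begin{equation}\label{eq:system}
\dot x=Ax+f_0(x)+\epsilon f_1(x,\Omega t;\epsilon),\qquad f_0(x)=\cO(|x|^2),
\end{equation}
near the origin of $\R^N$, with $\Omega\in\R^k$, $k\ge0$, and with the second argument of
$f_1$ on the torus $\T^k$. The functions $f_0,f_1$ are of class $C^r$ with
$r\in\mathbb N^+\cup\{\infty,a\}$, where $C^a$ means analytic. All eigenvalues of $A$ have
negative real parts. The matrix $A$ need not be semisimple.

A \emph{spectral subspace} $E$ is a sum of real generalized eigenspaces of $A$. We let $E'$
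be the sum of the remaining ones, and exclude the trivial cases $E=0$ and $E'=0$. We write
$x=(y,z)\in E\times E'$ and $A=\mathrm{diag}(A_y,A_z)$, and set
\[
\alpha=-\max_{\lambda\in\Spect A_y}\re\lambda,\qquad
\beta=-\min_{\lambda\in\Spect A_z}\re\lambda,\qquad
\sigma=\mathrm{Int}[\beta/\alpha],\qquad \ell=\sigma+1 .
\]
The integer $\sigma$ is the \emph{relative spectral quotient} of $E$. Using $A$ in place of
$A_z$ gives the \emph{absolute spectral quotient} $\Sigma\ge\max(\sigma,1)$. If
$\lambda_1,\dots,\lambda_q$ are the eigenvalues of $A_y$ and $m\in\mathbb N^q$, we write
$\langle m,\lambda\rangle_E=\sum m_j\lambda_j$ and $|m|=\sum m_j$.

Since $\ell>\beta/\alpha$, we can fix a rate $\gamma$ with
\begin{equation}\label{eq:gamma}
\beta/\ell<\gamma<\alpha .
\end{equation}
The spectrum of $A_y+\gamma I$ then lies in the open left half plane, and that of
$A_z+\ell\gamma I$ in the open right half plane. We fix a Lyapunov inner product on $E$, so
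that
\begin{equation}\label{eq:norm}
\langle(A_y+\gamma I)y,y\rangle\le-\kappa|y|^2
\end{equation}
for some $\kappa>0$. We take any norm on $E'$, and let $|x|=\max(|y|,|z|)$.

Our functions depend on a state variable, always written first, and on phases and
parameters. Following \cite{HL}, we say that a function is of class $C^{n,s}$ if its
derivatives of orders $0,\dots,s$ in the state variable exist and are jointly $C^n$ in all
arguments. Here $s\in\mathbb N$ and $n\in\mathbb N\cup\{\infty,a\}$. A jointly $C^r$
function is $C^{r-s,s}$ for every $s\le r$ if $r$ is finite, and $C^{r,s}$ for every $s$ if
$r\in\{\infty,a\}$.

As in \cite[Appendices C and D]{HP}, manifolds and their uniqueness are local. A graph over
$|y|<d$ is \emph{invariant} if trajectories starting on it stay on it in forward time as
long as $|y|<d$.

\section{Spectral submanifolds in autonomous systems ($k=0$)}

\subsection{Main result}

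\begin{thm}\label{thm:aut}
\textup{[\textbf{Existence, uniqueness and persistence without forcing}]}
Consider $\dot x=Ax+f_0(x)$ with $r\ge\sigma+1$, and assume that
\begin{equation}\label{eq:nonres}
\langle m,\lambda\rangle_E\ne\lambda',\qquad \lambda'\in\Spect A_z,\quad 2\le|m|\le\sigma .
\end{equation}
\begin{description}
\item[(i)] There is an invariant manifold $W(0)=\{z=h(y)\}$ of class $C^r$ whose tangent
space at $x=0$ is $E$. In particular, $\dim W(0)=\dim E$.
\item[(ii)] Every $C^{\sigma+1}$ invariant manifold with tangent space $E$ at $x=0$ agrees
with $W(0)$ near $x=0$.
\item[(iii)] Let $f_0(x,\mu)=\cO(|x|^2)$ depend on a parameter vector $\mu$ near $0$. If
$f_0$ is $C^{n,s}$ with $s\ge\sigma+1$, then so is $h(y,\mu)$. In particular, $h$ is
jointly $C^\infty$ or analytic whenever $f_0$ is. If $f_0$ is jointly $C^r$ with $r$
finite, then $h$ is jointly $C^{r-\sigma-1}$.
\end{description}
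\end{thm}

\begin{proof}
See Appendix \ref{app:aut}, which uses the two lemmas of Appendix \ref{app:core}.
\end{proof}

Parameters that also move the equilibrium or change its linearization are covered by
Theorem \ref{thm:forced}(iv) below.

\subsection{The smoothness hypotheses}

Theorem \ref{thm:aut} departs from the printed form of \cite[Theorem 3]{HP} in two places,
both concerning finite $r$. First, we state the hypothesis $r\ge\sigma+1$, which appears in
\cite{HP} as assumption (5) of Appendix C.1. Second, \cite[Theorem 3(iii)]{HP} asserts that
the SSM is jointly $C^r$ whenever $f_0$ is, although the result quoted for its proof
\cite[Theorem 5(v)]{HP} gives $C^{r-\sigma-1}$. The following example shows that the
hypothesis is needed, that the printed assertion is false, and that the exponent
$r-\sigma-1$ is sharp.

\begin{example}\label{ex:sharp}
[\emph{Optimality of Theorem \ref{thm:aut}}] For any $\sigma\ge0$, let
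$\beta=\sigma+\frac12$ and consider
\[
\dot y=-y,\qquad \dot z=-\beta z+b(y,\mu),
\]
which satisfies \eqref{eq:nonres}. A graph $z=h(y)$ is invariant precisely when
$yh'=\beta h-b$.

Take first $2\le r\le\sigma$ and $b=|y|^{r+1/4}\in C^r$. The invariant graphs are
\[
h(y)=\frac{|y|^{r+1/4}}{\beta-r-1/4}+c_\pm|y|^\beta,\qquad \pm y\ge0 .
\]
All of them are $C^r$ and none is $C^{r+1}$, so there is no smoothest one.

Next take a finite $r\ge\sigma+1$ and a nonzero $C^\infty$ function $\chi\ge0$ supported in
$[1,2]$. Let $b=\mu^{r+1/4}\chi(y/\mu)$ for $\mu>0$, and $b=0$ for $\mu\le0$. This function
is smooth away from the origin and homogeneous of degree $r+\frac14$, hence jointly $C^r$.
For each $\mu$ it vanishes near $y=0$, and by uniqueness so does the function $h$ defining
the SSM. Integrating $(y^{-\beta}h)'=-y^{-\beta-1}b$ gives
\[
h(y,\mu)=-y^\beta\mu^{\,r-\sigma-1/4}\int_1^2\theta^{-\beta-1}\chi(\theta)\,d\theta,
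\qquad 0<2\mu\le y,
\]
while $h=0$ for $\mu\le0$. Thus $h(y,\cdot)$ is not $C^{r-\sigma}$ for any $y>0$.
\end{example}

\section{Spectral submanifolds in non-autonomous systems ($k>0$)}

\subsection{Main result}

System \eqref{eq:system} is the case $\mu=\epsilon$ of
\begin{equation}\label{eq:ext}
\dot x=Ax+f(x,\phi,\mu),\qquad \dot\phi=\Omega,\qquad f\in C^r,\qquad f(x,\phi,0)=f_0(x),
\end{equation}
with $\phi\in\T^k$. The role of the equilibrium now passes to a small invariant torus, the
\emph{nonlinear normal mode} (NNM).

\begin{thm}\label{thm:forced}
\textup{[\textbf{Existence, uniqueness and persistence under forcing}]}
Assume that $r\ge\sigma+1$ and
\begin{equation}\label{eq:nonres2}
\re\langle m,\lambda\rangle_E\ne\re\lambda',\qquad \lambda'\in\Spect A_z,\quad
1\le|m|\le\sigma .
\end{equation}
Then there are $d,\mu_0>0$ such that the following hold for $|\mu|<\mu_0$.
\begin{description}
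\item[(i)] System \eqref{eq:ext} has a unique NNM $x=\tau(\phi,\mu)$ near $x=0$, and an
invariant manifold
\[
W=\bigl\{(x,\phi):\ x=\tau(\phi,\mu)+(y,h(y,\phi,\mu)),\ |y|<d\bigr\}
\]
of dimension $\dim E+k$, with $h\in C^{0,r}$ and $h(0,\phi,\mu)=0$. For $\mu=0$, we have
$\tau=0$ and every time slice of $W$ is $W(0)$. If $r\ge2$, then $\tau$ and
$D_yh(0,\phi,\mu)$ are $\cO(|\mu|)$, uniformly in $\phi$.
\item[(ii)] Let $\tilde h(y,\phi)\in C^{0,\sigma+1}$ define another invariant manifold of
this form, with $\tilde h(0,\phi)=0$ and $|D_y\tilde h(0,\phi)|<1$. Then $\tilde h=h$ near
$y=0$.
\item[(iii)] If $f$ is $C^{n,s}$ with $s\ge\sigma+1$, then $\tau$ is $C^n$ and $h$ is
$C^{n,s}$. In particular, both are $C^\infty$ or analytic in all their arguments whenever
$f$ is.
\item[(iv)] For $k=0$, these statements hold with \eqref{eq:nonres} in place of
\eqref{eq:nonres2}.
\end{description}
\end{thm}

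\begin{proof}
See Appendix \ref{app:forced}.
\end{proof}

\subsection{The closeness and nonresonance conditions}

Theorem \ref{thm:forced} uses $\sigma$ where \cite[Theorem 4]{HP} uses $\Sigma\ge\sigma$, so
it needs no more smoothness and gives uniqueness in a class at least as large. Two further
differences require comment.

First, \cite{HP} describes the time slices of $W$ as $\cO(\epsilon)$ $C^r$-close to $E$
along the NNM. This holds for their positions and tangent spaces, by (i). It cannot hold for
higher derivatives, because the SSM of \eqref{eq:planar} is curved already for
$\epsilon=0$. For these derivatives the comparison must be with $W(0)$. The slices converge
to $W(0)$ in $C^r$ by (i). By (iii) with $n=1$, they are $\cO(\epsilon)$-close to it in
$C^s$ whenever $\sigma+1\le s<r$.

Second, \eqref{eq:nonres2} includes the order $|m|=1$, which is omitted in \cite{HP}. The
theorem is false without it.

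\begin{example}
[\emph{Necessity of first-order nonresonance}] For $y,z\in\mathbb C\cong\R^2$, consider
\[
\dot y=(-1+i)y,\qquad \dot z=(-1+2i)z+\epsilon e^{it}y .
\]
Here $\sigma=\Sigma=1$, so there are no conditions of order $|m|\ge2$. The NNM is $x=0$,
and the solutions are $y=y_0e^{(-1+i)t}$, $z=(z_0+\epsilon ty_0)e^{(-1+2i)t}$. If
$\epsilon y_0\ne0$, then $y\to0$ while $|z|/|y|\to\infty$. Hence, for $\epsilon\neq0$, no
graph of bounded slope over $E$ through the NNM is invariant.
\end{example}

\section{Conclusions}

An SSM consists of the trajectories that approach the NNM at least at the rate $\gamma$, and
approach a certain polynomial graph at least at the rate $(\sigma+1)\gamma$. The
nonresonance conditions serve only to determine that polynomial. The spectral quotient
enters through \eqref{eq:gamma}: $\sigma+1$ is the smallest integer weight for which the
blown-up system can be a saddle with stable subspace $E$. Existence, uniqueness, smoothness
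and persistence then follow as they do for an ordinary stable manifold.

\appendix

\section{Invariant graphs from a weighted blow-up}\label{app:core}

The phase $\phi$ is passive in this appendix, and can be deleted throughout for Theorem
\ref{thm:aut}. Parameters range over a ball of radius $\mu_0$, which we decrease when
needed.

We use the \emph{uniform contraction principle} \cite[Chapter 2]{CH}. Let
$\Phi(\cdot,\nu)$ map a closed ball of a Banach space into its interior, with Lipschitz
constant at most $\frac12$, for all $\nu$ in an open set. If $\Phi$ is jointly $C^n$ on the
interior, with $n\in\mathbb N\cup\{\infty,a\}$, then its unique fixed point is a $C^n$
function of $\nu$.

\subsection{Bounded solutions near a saddle}

Let $L$ be a matrix without eigenvalues on the imaginary axis, with stable and unstable
projections $\Pi_-$ and $\Pi_+$. Let $X$ be the space of bounded continuous curves on
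$[0,\infty)$ with the supremum norm. The operator
\begin{equation}\label{eq:K}
(K\psi)(t)=\int_0^te^{L(t-\theta)}\Pi_-\psi(\theta)\,d\theta
-\int_t^\infty e^{L(t-\theta)}\Pi_+\psi(\theta)\,d\theta
\end{equation}
is bounded on $X$. The following lemma is the Perron--Irwin argument.

\begin{lem}\label{lem:perron}
Assume that $|e^{Lt}\eta|\le|\eta|$ for $\eta=\Pi_-\eta$ and $t\ge0$. Let
$G(\xi,\rho,\phi,\mu)$ be $C^{n,s}$, $s\ge1$, near the compact set
$Q=\{|\xi|\le1,\ 0\le\rho\le1,\ \phi\in\T^k,\ |\mu|\le\mu_0\}$, with
$|G|,|D_\xi G|\le1/(2\|K\|)$ on $Q$. Then, for $\eta=\Pi_-\eta$ with $|\eta|<\frac12$, the
problem
\begin{equation}\label{eq:saddle}
\dot\xi=L\xi+G(\xi,e^{-\gamma t},\phi+\Omega t,\mu),\qquad \Pi_-\xi(0)=\eta,
\end{equation}
has exactly one solution with $|\xi(t)|\le1$ for all $t\ge0$. The map
$(\eta,\phi,\mu)\mapsto\xi(0)$ is $C^{n,s}$. If $G$ vanishes at $\xi=0$, then
$|\xi(t)|\le2|\eta|$.
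\end{lem}

\begin{proof}
Let $(J\eta)(t)=e^{Lt}\eta$ and
$\cG(\xi,\phi,\mu)(t)=G(\xi(t),e^{-\gamma t},\phi+\Omega t,\mu)$. By variation of constants,
the solutions in question are the solutions of
\[
\xi=J\eta+K\cG(\xi,\phi,\mu)
\]
in the closed unit ball of $X$. The right-hand side maps this ball into its interior with
Lipschitz constant at most $\frac12$. This gives existence, uniqueness and the last
estimate.

The argument of $G$ in $\cG$ depends affinely on $(\xi,\phi,\mu)$ and stays in $Q$. On this
compact set, the derivatives of a $C^n$ function are uniformly continuous, so its Taylor
remainders are uniform. For $n=a$, its Taylor series converge uniformly with a common
radius. Applying this to $D_\xi^jG$ for $j\le s$ shows that $\cG$ is $C^{n,s}$, with
derivatives computed pointwise in $t$. Hence the fixed point is jointly $C^n$, and is $C^1$
in $\eta$ with
\[
D_\eta\xi=\bigl[I-KD_\xi\cG(\xi,\phi,\mu)\bigr]^{-1}J .
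\]
If $\xi\in C^{n,j}$ with $j<s$, this formula gives $\xi\in C^{n,j+1}$. By induction,
$\xi\in C^{n,s}$.
\end{proof}

\subsection{The blow-up}

Consider a system
\begin{equation}\label{eq:prepared}
\dot y=A_yy+F_y(y,w,\phi,\mu),\qquad \dot w=A_zw+F_w(y,w,\phi,\mu),\qquad \dot\phi=\Omega,
\end{equation}
with state variable $(y,w)\in E\times E'$, such that for all $(\phi,\mu)$,
\begin{equation}\label{eq:flat}
F_y(0,0,\phi,\mu)=0,\qquad D_y^iF_w(0,0,\phi,\mu)=0,\quad 0\le i\le\sigma .
\end{equation}
Subscripts denote components. Let $F=(F_y,F_w)$ be $C^{n,s}$, with $s\ge\ell$, near the set
$\{|y|,|w|\le1,\ \phi\in\T^k,\ |\mu|\le\mu_0\}$. We write $\|F\|_\ell$ for the maximum on
this set of its $(y,w)$-derivatives of orders $0,\dots,\ell$.

\begin{lem}\label{lem:blowup}
If $\|F\|_\ell$ is below a positive constant that does not depend on $F$, $n$ or $s$, then:
\begin{description}
\item[(a)] System \eqref{eq:prepared} has an invariant graph $w=H(y,\phi,\mu)$ over
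$|y|<\frac12$, with $H\in C^{n,s}$ and $|H|\le2|y|$.
\item[(b)] Suppose that an invariant graph $w=\tilde H(y,\phi)$ satisfies
$|\tilde H|\le\min(2|y|,c|y|^\ell)$ near $y=0$ for some constant $c$. Then $\tilde H=H$
near $y=0$.
\end{description}
\end{lem}

\begin{proof}
(a) Substitute
\[
y=\rho u,\qquad w=\rho^\ell v,\qquad \rho=e^{-\gamma t}.
\]
Then $\xi=(u,v)$ obeys the differential equation in \eqref{eq:saddle}, where, suppressing
$(\phi,\mu)$,
\[
L=\mathrm{diag}(A_y+\gamma I,\ A_z+\ell\gamma I),\qquad
G_u=\rho^{-1}F_y(\rho u,\rho^\ell v),\qquad G_v=\rho^{-\ell}F_w(\rho u,\rho^\ell v).
\]
By \eqref{eq:gamma} and \eqref{eq:norm}, $L$ is as in Lemma \ref{lem:perron}, with stable
subspace $E$ and unstable subspace $E'$.

We claim that the singularity of $G$ at $\rho=0$ is removable. For $\rho\neq0$ and
$i+j\le s$,
\begin{equation}\label{eq:powers}
\begin{aligned}
D_u^iD_v^jG_u&=\rho^{\,i+\ell j-1}\,(D_y^iD_w^jF_y)(\rho u,\rho^\ell v),\\
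D_u^iD_v^jG_v&=\rho^{\,i+\ell j-\ell}\,(D_y^iD_w^jF_w)(\rho u,\rho^\ell v).
\end{aligned}
\end{equation}
Whenever the power of $\rho$ is nonnegative, the right-hand side is $C^n$ across $\rho=0$,
and is bounded on $Q$ by $\|F\|_\ell$ if $i+j\le\ell$. The power is negative only for the
functions
\[
G_u,\qquad D_u^\sigma G_v,\quad D_u^{\sigma-1}G_v,\quad\dots,\quad G_v .
\]
By \eqref{eq:flat}, each function $\Gamma$ in this list vanishes at $\xi=0$, so that
\[
\Gamma(\xi,\rho)=\int_0^1D_\xi\Gamma(\theta\xi,\rho)\,\xi\,d\theta .
\]
Each component of $D_\xi\Gamma$ has order at most $\ell$, and either carries a nonnegative
power of $\rho$ or precedes $\Gamma$ in the list. Going through the list, we find that
every $\Gamma$ is also $C^n$ across $\rho=0$ and is $\cO(\|F\|_\ell)$ on $Q$. The limits as
$\rho\to0$ are uniform in $\xi$, and hence commute with $D_\xi$. Thus $G$ is $C^{n,s}$ near
$Q$, and $|G|,|D_\xi G|=\cO(\|F\|_\ell)$ on $Q$.

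Lemma \ref{lem:perron} now says that for $|\eta|<\frac12$ and each initial phase $\phi$,
exactly one trajectory of \eqref{eq:prepared} with $y(0)=\eta$ satisfies
\begin{equation}\label{eq:decay}
|y(t)|\le e^{-\gamma t},\qquad |w(t)|\le e^{-\ell\gamma t},\qquad t\ge0 .
\end{equation}
Define $H(\eta,\phi,\mu)=w(0)=v(0)$. Then $H\in C^{n,s}$ and $|H|\le2|\eta|$. A forward time
shift of a trajectory satisfying \eqref{eq:decay} again satisfies \eqref{eq:decay}, so the
graph of $H$ is invariant.

(b) On the graph of $\tilde H$ near $y=0$ we have $|w|\le2|y|$, and hence
$|F_y|\le\kappa|y|$ if $\|F\|_\ell$ is small. By \eqref{eq:norm},
$\frac{d}{dt}|y|^2\le-2\gamma|y|^2$ there. A trajectory starting on this graph with small
$|y(0)|$ therefore stays on it, with
\[
|y(t)|\le|y(0)|e^{-\gamma t},\qquad |w(t)|\le c|y(0)|^\ell e^{-\ell\gamma t}.
\]
For small $|y(0)|$ it satisfies \eqref{eq:decay}, and so it starts on the graph of $H$.
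\end{proof}

\section{Existence, uniqueness and persistence for autonomous SSMs}

\subsection{Proof of Theorem \ref{thm:aut}}\label{app:aut}

Let $f_0=(f_y,f_z)$ be $C^{n,s}$ with $s\ge\ell$. A $C^1$ graph $z=h(y)$ is invariant
precisely when
\begin{equation}\label{eq:inv}
\cL h+g[h]=0,\qquad \cL h:=A_zh-D_yh\,A_yy,\qquad g[h]:=f_z(y,h)-D_yh\,f_y(y,h).
\end{equation}
The operator $\cL$ preserves the homogeneous polynomials $E\to E'$ of degree $j$, and its
eigenvalues on them are
\begin{equation}\label{eq:eig}
\lambda'-\langle m,\lambda\rangle_E,\qquad \lambda'\in\Spect A_z,\quad |m|=j .
\end{equation}
Indeed, for diagonalizable $A_y$ and $A_z$, the vector monomials in complex
eigencoordinates form an eigenbasis. The general case follows by continuity of the
characteristic polynomial.

Let $T_j$ denote the Taylor polynomial of degree $j$ at $y=0$. We seek
$p=p_2+\dots+p_\sigma$, with $p_j$ homogeneous of degree $j$, such that
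$\cL p+T_\sigma g[p]=0$. (For $\sigma\le1$, take $p=0$.) Since $f_0=\cO(|x|^2)$, the terms
of degree $j$ read
\begin{equation}\label{eq:rec}
\cL p_j=\text{a polynomial in }p_2,\dots,p_{j-1}\text{ and }D_x^2f_0(0,\mu),\dots,
D_x^jf_0(0,\mu).
\end{equation}
By \eqref{eq:nonres} and \eqref{eq:eig}, this recursion has a unique solution, with
coefficients that are $C^n$ in $\mu$.

The substitution $z=p(y)+w$ gives a system of the form \eqref{eq:prepared}, with
\begin{equation}\label{eq:F}
F_y=f_y(y,p+w),\qquad F_w=f_z(y,p+w)-D_yp\,f_y(y,p+w)-T_\sigma g[p].
\end{equation}
This $F$ is $C^{n,s}$, and it satisfies \eqref{eq:flat} because
$F_w(y,0)=g[p]-T_\sigma g[p]$. Both $F$ and its first derivative vanish at $(y,w)=0$. The
scaling $(y,w)\to\delta(y,w)$ replaces $F$ by $\delta^{-1}F(\delta y,\delta w)$, and so
makes $\|F\|_\ell$ as small as we wish. Lemma \ref{lem:blowup}(a) then yields an invariant
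graph $h=p+H$ of class $C^{n,s}$ through the origin. The linear part of \eqref{eq:inv}
reads $\cL T_1h=0$. As $A_y$ and $A_z$ have no common eigenvalue, \eqref{eq:eig} gives
$T_1h=0$, which is the required tangency. This proves (iii). It also proves (i), on taking
$(n,s)=(0,r)$ for finite $r$, and $(n,s)=(r,\ell)$ otherwise.

A manifold as in (ii) is locally a $C^\ell$ graph $z=\tilde h(y)$ with $T_1\tilde h=0$. By
\eqref{eq:inv}, its Taylor coefficients up to degree $\sigma$ obey \eqref{eq:rec}. Hence
$\tilde H=\tilde h-p$ is both $\cO(|y|^\ell)$ and $o(|y|)$, and Lemma \ref{lem:blowup}(b)
gives $\tilde h=h$ near $y=0$. \qed

\subsection{Comparison with the parametrization method}

The recursion \eqref{eq:rec} has its counterpart in \cite{CFL1,CFL3}. The difference lies in
the passage from the polynomial to a true manifold. In the parametrization method, the
unknown remainder is a map that vanishes to high order at the origin, and the linearized
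invariance equation must be inverted in a norm that controls its derivatives. Composition
with a $C^r$ nonlinearity is not differentiable on $C^r$ maps, so the implicit function
theorem gives one derivative too few. Separate arguments then recover the last derivative
and treat the $C^\infty$ case \cite{CFL1}, establish parameter dependence \cite{CFL2}, and
pass from maps to flows.

None of these steps occurs above. The unknown in Lemma \ref{lem:perron} is a continuous
curve, and composition with a $C^r$ function is a $C^r$ operation on such curves. The space
$X$, the contraction and the domain of the graph are the same for all smoothness classes.
The only point to verify is the count of powers of $\rho$ in \eqref{eq:powers}. The results
of \cite{CFL1,CFL2} do give more in other directions, such as Banach phase spaces and
polynomial reduced dynamics, but these are not part of Theorems 3 and 4 of \cite{HP}.

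\section{Existence, uniqueness and persistence for non-autonomous SSMs}

Lemma \ref{lem:blowup} already allows for forcing. It remains to find the NNM and the
polynomial $p$, which now depend on $\phi$.

\subsection{Invariant tori}

Let $\partial_\Omega$ denote differentiation along the lines $t\mapsto\phi+\Omega t$. We now
let $X$ consist of the bounded continuous curves on all of $\R$, and replace the lower limit
$0$ in \eqref{eq:K} by $-\infty$. Then $K\psi$ is the only bounded solution of
$\dot\xi=L\xi+\psi$.

\begin{lem}\label{lem:torus}
Let $L$ have no eigenvalues on the imaginary axis. Let $G$ be as in Lemma \ref{lem:perron}
and independent of $\rho$. Then $\partial_\Omega\xi=L\xi+G(\xi,\phi,\mu)$ has exactly one
solution $\xi(\phi,\mu)$ with $|\xi|\le1$. It is $C^n$, and
$|\xi|\le2\|K\|\max_\phi|G(0,\phi,\mu)|$. For $k=0$, it suffices that $L$ is invertible,
with $K=-L^{-1}$.
\end{lem}

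\begin{proof}
The proof of Lemma \ref{lem:perron}, without the term $J\eta$, gives a unique solution
$\xi(t;\phi,\mu)$ of $\dot\xi=L\xi+G(\xi,\phi+\Omega t,\mu)$ in the unit ball of $X$, with
the stated regularity and bound. By uniqueness,
$\xi(t;\phi,\mu)=\xi(0;\phi+\Omega t,\mu)$, so $\xi(0;\phi,\mu)$ is the required function.
For $k=0$, the equation is $\xi=-L^{-1}G(\xi,\mu)$, to which the contraction principle
applies directly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:forced}}\label{app:forced}

Let $f$ be $C^{n,s}$ with $s\ge\ell$.

\medskip\noindent\emph{The NNM.}
By scaling $x\to\delta x$ and then decreasing $\mu_0$, we make the $x$-derivatives of $f$ of
orders $0,\dots,\ell$ as small as we wish on $|x|\le3$. Lemma \ref{lem:torus} with $L=A$
gives the NNM $\tau\in C^n$, with $|\tau|\le1$ and $\tau=\cO(|\mu|)$. We move it to the
origin, which replaces $f$ by $f(\tau+x,\phi,\mu)-f(\tau,\phi,\mu)$. The new
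$f=(f_y,f_z)$ is $C^{n,s}$, is small in the same sense on $|x|\le2$, and vanishes at $x=0$.
Moreover, $D_xf(0,\phi,\mu)$ vanishes for $\mu=0$, and is $\cO(|\mu|)$ if $r\ge2$.

\medskip\noindent\emph{Existence and regularity.}
Let $\cP_j$ be the space of polynomials $p=p_1+\dots+p_j$ from $E$ to $E'$ without constant
term, with the norm $\|p\|=\sum_i\max_{|y|\le1}|p_i(y)|$. With $\cL$ and $g$ as in
\eqref{eq:inv}, consider the equation
\begin{equation}\label{eq:jet}
\partial_\Omega p=\cL p+T_jg[p],\qquad p\in\cP_j .
\end{equation}
The term $T_jg[p]$ is a polynomial in $p$ whose coefficients are linear in
$D_x^if(0,\phi,\mu)$, $1\le i\le j$. For $j=\sigma$, these coefficients are small and $C^n$,
and $\cL$ has no eigenvalues on the imaginary axis by \eqref{eq:nonres2} and
\eqref{eq:eig}. Lemma \ref{lem:torus} gives a unique solution $p\in\cP_\sigma$ with
$\|p\|\le1$, and it is $C^n$ in $(\phi,\mu)$. (For $\sigma=0$, take $p=0$.)

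The substitution $z=p+w$ leads to \eqref{eq:prepared} with the same formulas \eqref{eq:F}.
Thus $F$ is $C^{n,s}$, it satisfies \eqref{eq:flat}, and $\|F\|_\ell$ is small. Lemma
\ref{lem:blowup}(a) gives an invariant graph $h=p+H\in C^{n,s}$, with $|h|\le3|y|$.

\medskip\noindent\emph{Taylor polynomials of invariant graphs.}
Let $z=\tilde h(y,\phi)$ be any invariant $C^{0,\ell}$ graph with $\tilde h(0,\phi)=0$. We
claim that $T_j\tilde h$ solves \eqref{eq:jet} for $1\le j\le\ell$. Along a trajectory on
the graph,
\[
\tilde h(y(0),\phi+\Omega t)=z(t)-t\,D_y\tilde h(y(0),\phi)\,\dot y(0)+o(t),
\qquad t\downarrow0 .
\]
Hence $\partial_\Omega\tilde h=\cL\tilde h+g[\tilde h]$, first as a right derivative, and
then as a derivative because the right-hand side is continuous. In this right-hand side,
$D_y\tilde h$ is always multiplied by a term of order $\cO(|y|)$. By Taylor's theorem, it
therefore equals $\cL T_j\tilde h+T_jg[T_j\tilde h]+o(|y|^j)$, uniformly in $\phi$.
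Integrating along $\phi+\Omega t$ and comparing the polynomial parts proves the claim.

\medskip\noindent\emph{Tangent spaces.}
Apply the claim to $h$ with $j=1$. On $\cP_1$, the operator $\cL$ has no eigenvalues on the
imaginary axis: this follows from \eqref{eq:nonres2} if $\sigma\ge1$, and from
$\beta<\alpha$ if $\sigma=0$. So $T_1h=K\,T_1g[T_1h]$ along each line $\phi+\Omega t$. Since
$\|T_1h\|\le3$, we obtain
\[
|D_yh(0,\phi,\mu)|\le\mathrm{const}\cdot\max_{\phi'}|D_xf(0,\phi',\mu)| .
\]
The right-hand side vanishes for $\mu=0$, and is $\cO(|\mu|)$ if $r\ge2$.

\medskip\noindent\emph{Uniqueness.}
Let $\tilde h$ be as in (ii), and let $\tilde p=T_\sigma\tilde h$. Both $p$ and $\tilde p$
solve \eqref{eq:jet} with $j=\sigma$. A further scaling $x\to\delta x$ with $\delta\le1$
multiplies $p_i$, $\tilde p_i$ and $D_x^if(0,\phi,\mu)$ by $\delta^{i-1}$. Lemma
\ref{lem:torus} therefore still applies to the scaled equation. For small $\delta$, both
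scaled solutions lie in the unit ball, because $\max_\phi\|\tilde p_1\|<1$. Hence
$\tilde p=p$, and $\tilde H=\tilde h-p$ is $\cO(|y|^\ell)$ uniformly in $\phi$. We also have
$|\tilde H|\le2|y|$ near $y=0$; for $\sigma=0$, this follows from the assumed bound on
$D_y\tilde h(0,\phi)$. Lemma \ref{lem:blowup}(b) now proves (ii).

For $\mu=0$, statement (ii) identifies $W$ with $W(0)\times\T^k$ once $d$ is small enough.
This completes the proof of (i)--(iii). For $k=0$, we have $\partial_\Omega=0$, and each use
of $K$ in this subsection requires only that the corresponding operator is invertible. For
$\cL$, this follows from \eqref{eq:eig}, from \eqref{eq:nonres}, and from
$\Spect A_y\cap\Spect A_z=\emptyset$. This proves (iv). \qed

\begin{thebibliography}{99}

\bibitem{BB} Briot, C., and Bouquet, J.-C., Recherches sur les propri\'et\'es des fonctions
d\'efinies par des \'equations diff\'erentielles. \emph{J. \'Ecole Polytechnique},
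cahier 36 (1856) 133--198.

\bibitem{B} Buza, G., An application of the parameterization method to evolution flows
associated to nonautonomous systems. arXiv:2610.18078 (2026).

\bibitem{CFL1} Cabr\'e, X., Fontich, E., and de la Llave, R., The parameterization method
for invariant manifolds I: Manifolds associated to non-resonant subspaces.
\emph{Indiana Univ. Math. J.} \textbf{52} (2003) 283--328.

\bibitem{CFL2} Cabr\'e, X., Fontich, E., and de la Llave, R., The parameterization method
for invariant manifolds II: Regularity with respect to parameters.
\emph{Indiana Univ. Math. J.} \textbf{52} (2003) 329--360.

\bibitem{CFL3} Cabr\'e, X., Fontich, E., and de la Llave, R., The parameterization method
for invariant manifolds III: Overview and applications.
\emph{J. Differential Equations} \textbf{218} (2005) 444--515.

\bibitem{C} Chaperon, M., Stable manifolds and the Perron--Irwin method.
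\emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004) 1359--1394.

\bibitem{CC} Chaperon, M., and Coudray, F., Invariant manifolds, conjugacies and blow-up.
\emph{Ergodic Theory Dynam. Systems} \textbf{17} (1997) 783--791.

\bibitem{CH} Chow, S.-N., and Hale, J. K., \emph{Methods of Bifurcation Theory.} Springer,
New York (1982).

\bibitem{L} de la Llave, R., Invariant manifolds associated to nonresonant spectral
subspaces. \emph{J. Stat. Phys.} \textbf{87} (1997) 211--249.

\bibitem{E} ElBialy, M. S., Sub-stable and weak-stable manifolds associated with finitely
non-resonant spectral subspaces. \emph{Math. Z.} \textbf{236} (2001) 717--777.

\bibitem{HP} Haller, G., and Ponsioen, S., Nonlinear normal modes and spectral
submanifolds: Existence, uniqueness and use in model reduction.
\emph{Nonlinear Dynamics} \textbf{86} (2016) 1493--1534. Numbering follows
arXiv:1602.00560.

\bibitem{HL} Haro, A., and de la Llave, R., A parameterization method for the computation
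of invariant tori and their whiskers in quasi-periodic maps: Rigorous results.
\emph{J. Differential Equations} \textbf{228} (2006) 530--579.

\bibitem{I1} Irwin, M. C., On the stable manifold theorem.
\emph{Bull. London Math. Soc.} \textbf{2} (1970) 196--198.

\bibitem{I2} Irwin, M. C., A new proof of the pseudostable manifold theorem.
\emph{J. London Math. Soc.} \textbf{21} (1980) 557--566.

\bibitem{KL} Kogelbauer, F., and de la Llave, R., Existence and regularity of stable
resonant spectral submanifolds and linearization maps. arXiv:2609.18236 (2026).

\bibitem{P} Perron, O., \"Uber Stabilit\"at und asymptotisches Verhalten der Integrale von
Differentialgleichungssystemen. \emph{Math. Z.} \textbf{29} (1929) 129--160.

\bibitem{SP} Shaw, S. W., and Pierre, C., Normal modes for non-linear vibratory systems.
\emph{J. Sound and Vibration} \textbf{164} (1993) 85--124.

\end{thebibliography}
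\end{document}
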